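\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tern}{\{-1,0,1\}^d}

\title{Kernel-based dequantization of variational QML\\
beyond the reach of Random Fourier Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Variational quantum machine learning (QML) can sometimes be dequantized by a classical kernel method, in which the kernel is either approximated by Random Fourier Features (RFF) or evaluated exactly. Sweke, Shin and Gil-Fuster gave an exact evaluation method for kernels whose weights form a matrix product state (MPS), a class for which RFF is also efficient. We extend exact evaluation to MPS which read each data component twice, and prove that this gives a strictly stronger dequantization method. In particular, we construct circuits which such a kernel dequantizes for every data distribution, but for which, unless $\mathsf{NP}=\mathsf{RP}$, no efficient data-independent choice of Fourier features always improves on a constant predictor. We also answer a question of those authors by constructing kernels which admit efficient RFF but are $\#\mathsf{P}$-hard to evaluate. All our examples need only one Pauli encoding gate per data component.
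\end{abstract}

\section{Introduction}

Parameterized quantum circuits (PQCs) are widely studied as models for regression, and one would like to know when training them achieves something that a classical computer cannot. One way to approach this question is \emph{dequantization}: the design of efficient classical learners which provably match the best model that a given circuit can express.

Since PQC models are trigonometric polynomials with known frequencies, kernel methods are natural candidates for such learners~\cite{LTD22,SRJ23,STJ24,SBS25}. One assigns a weight to each frequency, and performs regression with the resulting kernel. The weights have two jobs. They must be large on the frequencies which the circuit uses, and they must allow efficient computation even though there are exponentially many frequencies.

There are two standard ways to achieve efficiency. If one can \emph{sample} frequencies according to their weights, then one can use Random Fourier Features (RFF)~\cite{RR07}. If one can \emph{sum} over the frequencies, then one has a kernel trick. Sweke, Shin and Gil-Fuster~\cite{SSG25} provided a kernel trick for weights given by a symmetric matrix product state (MPS). As they point out, these are the weights for which sampling was already known to be efficient. Their result therefore removes the randomness from RFF, without reaching kernels that RFF could not implement. They also left open whether some kernels admit efficient sampling but no kernel trick.

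In this work we take the kernel trick beyond both MPS weights and RFF. The starting point is that a frequency of a PQC model is a sum of two contributions, one from the bra and one from the ket. We give these contributions separate sites of an MPS, which may be far apart. Evaluating the kernel remains easy. The work lies in showing that such networks can encode a general logarithmic-space computation of a positive definite function while keeping every weight positive. This yields kernels which can be evaluated exactly, and which dequantize explicit circuits, even though finding one useful frequency is $\mathsf{NP}$-hard.

\subsection{Structure of this work}

Section~\ref{s:prelim} fixes the setting, reviews prior work and summarizes our contribution. Section~\ref{s:readr} defines the new class of reweightings. In Section~\ref{s:exact} we give the kernel trick, separate the class from that of Ref.~\cite{SSG25}, and present our main construction. Section~\ref{s:rff} contains the separations between exact evaluation and RFF. We comment on entangled tensor kernels in Section~\ref{s:etk} and conclude in Section~\ref{s:conc}. Each result is stated after the argument which proves it.

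\section{Preliminaries}\label{s:prelim}

\subsection{PQC models and PQC-inspired kernels}

Consider a circuit $U(x,\theta)$ in which each component of $x\in\mathbb{R}^d$ enters as the duration of some Hamiltonian evolutions. For any observable $O$ one has~\cite{SSM21}
\[
f_\theta(x)=\langle 0|U^\dagger(x,\theta)OU(x,\theta)|0\rangle=\sum_{\omega\in\tilde\Omega}c_\omega(\theta)e^{i\langle\omega,x\rangle},
\]
where the finite set $\tilde\Omega=-\tilde\Omega$ depends only on the encoding gates. Encoding each component once, via $e^{-ix_jY/2}$, gives $\tilde\Omega=\tern$.

We call a probability distribution $p$ on $\tilde\Omega$ with $p(\omega)=p(-\omega)$ a \emph{spectrum}. Its kernel, and the norm of its reproducing kernel Hilbert space, are
\begin{equation}\label{eq:kernel}
K_p(x,x')=\kappa_p(x-x'),\qquad
\kappa_p(\delta)=\sum_\omega p(\omega)e^{i\langle\omega,\delta\rangle},\qquad
\Big\|\sum_\omega c_\omega e^{i\langle\omega,\cdot\rangle}\Big\|_p^2=\sum_\omega\frac{|c_\omega|^2}{p(\omega)}.
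\end{equation}
The reweighted PQC-inspired kernels of Ref.~\cite{SSG25} are exactly the kernels $K_p$ with $p$ strictly positive. A symmetric, nowhere vanishing weighting $\tilde w:\tilde\Omega\to\mathbb{R}$ corresponds to
\begin{equation}\label{eq:wtop}
p(\omega)\propto\big(1+\mathbf{1}[\omega=0]\big)\,\tilde w(\omega)^2 .
\end{equation}
We call $\tilde w$ an \emph{MPS weighting} if it is given as an MPS with one site for each component $\omega_j$. We allow these sites to appear in any order.

One spectrum on $\tern$ will be used throughout. Let $b$ be the product distribution in which each $\omega_j$ equals $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then $\kappa_b(\delta)=\prod_j\cos^2(\delta_j/2)$. We write $\TV$ for total variation distance, so that $1-\TV(p,p')=\sum_\omega\min\{p(\omega),p'(\omega)\}$.

\subsection{Kernel-based dequantization}

A regression problem is a distribution $P$ of pairs $(x,Y)\in\mathbb{R}^d\times[-1,1]$, and the risk of a function $g$ is $\risk(g)=\E(g(x)-Y)^2$. The goal is to find $g$ with $\risk(g)\le\inf_\theta\risk(f_\theta)+\epsilon$ in classical polynomial time. We use the following standard consequence of the Rademacher bound for kernel classes~\cite{BM02}.

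\begin{fact}\label{f:gen}
Suppose that $\|f_\theta\|_p\le C$ for all $\theta$. Let $\hat g$ minimize the empirical risk on $N$ independent samples from $P$, subject to $\|g\|_p\le C$. Then, with probability at least $1-\gamma$,
\[
\risk(\hat g)\le\inf_\theta\risk(f_\theta)+O\Big((1+C)^2\sqrt{\log(2/\gamma)/N}\Big).
\]
\end{fact}

This minimization is a convex program defined by the Gram matrix, and so it is efficient whenever $K_p$ can be evaluated efficiently. The RFF method instead draws frequencies $\omega^{(1)},\dots,\omega^{(S)}$ from a spectrum which is chosen before the data are seen. It then fits a linear model in the features $\cos\langle\omega^{(s)},x\rangle$ and $\sin\langle\omega^{(s)},x\rangle$.

As in Ref.~\cite{SSG25}, we measure the cost of exact evaluation in arithmetic operations and complex exponentials. For rational inputs, our algorithm also gives $\kappa_p(\delta)$ to within $2^{-t}$ in time polynomial in $t$ and the input length. Our hardness results for evaluation refer to this bit model.

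\subsection{Prior work}

RFF-based dequantization was introduced in Ref.~\cite{LTD22}, and conditions for its success were derived in Refs.~\cite{SRJ23,SBS25}. The sufficient conditions given there for regression include an efficient sampler for $p$ and a polynomial bound on $\|f_\theta\|_p$ for the optimal model. Exact evaluation was obtained for a product kernel in Ref.~\cite{STJ24}, and for MPS weightings in Ref.~\cite{SSG25}. Recent work on reinforcement learning still relies on the MPS condition for exact evaluation~\cite{RJS26}. Tensor networks with one site per encoding gate have been used to describe quantum kernels~\cite{SSJ26,AM26}.

Related objects appear in other fields. The networks we use are a form of read-$r$ oblivious algebraic branching program~\cite{AFS18}, and describing a distribution by a circuit for its generating polynomial is the idea behind probabilistic generating circuits~\cite{ZJV21}. For binary variables such a circuit gives all marginals, and hence a sampler~\cite{ZJV21}. For larger alphabets, computing marginals is $\#\mathsf{P}$-hard~\cite{AB24,BZV24}. This does not obstruct RFF, and indeed the hard instances of Ref.~\cite{AB24} are easy to sample.

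The closest precedent we know for easy evaluation together with hard sampling is Gaussian boson sampling, whose characteristic function has a closed form~\cite{OLW22}. There the alphabet is unbounded, the hardness of approximate sampling rests on average-case conjectures, and a quantum computer can sample efficiently. Our examples have three values per component, rest on $\mathsf{NP}$-hardness alone, and come with a separation in learning performance.

\subsection{Our contribution}

Our main result can be summarized as follows:

\begin{center}
\textit{The exact kernel trick extends to a larger class of reweightings,\\
and then dequantizes circuits which RFF cannot, unless $\mathsf{NP}=\mathsf{RP}$.}
\end{center}

More precisely, we show the following.
\begin{enumerate}
\item Kernels given by \emph{read-twice} MPS can be evaluated exactly and efficiently, and they include all the kernels of Ref.~\cite{SSG25} (Observation~\ref{o:eval}). Already at bond dimension $3$ they include spectra which MPS weightings can approximate only with bond dimension $2^{\Omega(d)}$ (Theorem~\ref{t:expander}).
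\item Every positive definite function on $\F_2^n$ with a small branching program gives a read-twice kernel, along with a PQC which this kernel dequantizes (Theorem~\ref{t:lift}).
\item For some of these circuits it is $\mathsf{NP}$-hard, under randomized reductions, to find useful Fourier features, or an MPS weighting in which a useful function has polynomial norm (Theorem~\ref{t:main}).
\item Conversely, efficient sampling does not imply a kernel trick, even if the spectrum may be changed almost completely (Theorem~\ref{t:converse}). This answers the question of Ref.~\cite[Section 5]{SSG25} under standard assumptions.
\end{enumerate}

\section{Reweightings induced from read-$r$ matrix product states}\label{s:readr}

Consider a chain of sites $t=1,\dots,L$. Site $t$ carries a component $j_t\in[d]$, a set $S_t\subset\mathbb{R}$ of at most $M$ \emph{partial frequencies}, and a complex matrix $A_t(s)$ for each $s\in S_t$. These matrices have compatible sizes, at most $D\times D$, with row vectors at the first site and column vectors at the last. If each component appears at most $r$ times, we call this a \emph{read-$r$ MPS} of bond dimension $D$. It defines a function of the frequency by adding up the partial frequencies of each component:
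\begin{equation}\label{eq:T}
T(\omega)=\sum_{\substack{s_1\in S_1,\dots,s_L\in S_L\\ \sum_{t:\,j_t=j}s_t=\omega_j\ \text{for all } j}}A_1(s_1)\cdots A_L(s_L).
\end{equation}
A \emph{read-$r$ spectrum} is a spectrum proportional to such a $T$. Individual terms in Eq.~\eqref{eq:T} may be negative or complex, so positivity of $T$ has to be established for each construction. Multiplying Eq.~\eqref{eq:T} by $e^{i\langle\omega,\delta\rangle}$ and summing over $\omega$ removes the constraint, and gives
\begin{equation}\label{eq:Z}
Z(\delta):=\sum_\omega T(\omega)e^{i\langle\omega,\delta\rangle}=\prod_{t=1}^L\Big(\sum_{s\in S_t}A_t(s)\,e^{is\delta_{j_t}}\Big).
\end{equation}
We will usually specify a read-$r$ MPS through $Z$, using two rules. To \emph{multiply} two such functions, we join their chains by a bond of dimension one. The numbers of reads add, and the bond dimension is the larger of the two. To \emph{add} two functions with the same sequence $(j_t)$, we take direct sums of the matrices, and the bond dimensions add. A chain can always be padded with trivial sites, for which $S_t=\{0\}$.

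The class of Ref.~\cite{SSG25} is contained in the case $r=1$. If $\tilde w$ is an MPS with matrices $W_j(s)$ and bond dimension $D_0$, then $\tilde w^2$ has matrices $W_j(s)\otimes W_j(s)$. The extra term at $\omega=0$ in Eq.~\eqref{eq:wtop} has bond dimension one. The spectrum is therefore read-once, with $D\le D_0^2+1$.

\section{Exact and efficient evaluation beyond MPS-induced reweightings}\label{s:exact}

\subsection{The kernel trick}

For a read-$r$ spectrum we have $\kappa_p(\delta)=Z(\delta)/Z(0)$. We evaluate Eq.~\eqref{eq:Z} from left to right, using at most $M$ vector--matrix products at each of at most $rd$ sites. This gives the following.

\begin{observation}[Evaluation]\label{o:eval}
If $p$ is a read-$r$ spectrum of bond dimension $D$, then $K_p$ can be evaluated exactly in $O(rdMD^2)$ operations.
\end{observation}

For an MPS weighting, applying $W_j(s)\otimes W_j(s)$ one factor at a time recovers the cost $O(dMD_0^3)$ of Ref.~\cite{SSG25}. Observation~\ref{o:eval} is elementary, and its value depends on what a second read makes possible. From now on we take $r=2$ and $\tilde\Omega=\tern$.

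\subsection{An exponential gap to MPS weightings}\label{ss:expander}

We first compare the two classes without any complexity assumption. Following a familiar approach to read-once lower bounds~\cite{KNS16}, we use expanders. Fix $\alpha>0$ and an infinite family of simple $3$-regular graphs in which every set $U$ of at most half the vertices has at least $\alpha|U|$ outgoing edges~\cite{HLW06}. Take such a graph with $n$ vertices, and identify its $d=3n/2$ edges with the data components.

Give each vertex an independent uniform sign $\sigma_v$, and let $p^0$ be the law of $\omega$, where $\omega_{\{u,v\}}=(\sigma_u+\sigma_v)/2$. Then
\begin{equation}\label{eq:graph}
\kappa_{p^0}(\delta)=\prod_v\cos\Big(\frac12\sum_{e\ni v}\delta_e\Big).
\end{equation}
This kernel arises naturally. Up to normalization, it is the covariance of the unentangled re-uploading model $\prod_v\cos(\theta_v+\frac12\sum_{e\ni v}x_e)$ over uniformly random angles. Each factor in Eq.~\eqref{eq:graph} is a sum of two products of exponentials, and each edge lies in two factors. So $p^0$ is read-twice with bond dimension $2$. On the same chain, $b$ has bond dimension $1$. Hence $p=(1-2^{-d})p^0+2^{-d}b$ is strictly positive and read-twice with bond dimension $3$.

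\textbf{Many independent pairs cross every balanced cut.} Split the edges into sets $A$ and $A'$, each of size at least $d/3$, and let $X$ be the set of vertices which meet both. The vertices meeting only $A$ and those meeting only $A'$ form disjoint sets. We may therefore assume that the former set, $U$, has at most $n/2$ elements. Every edge leaving $U$ ends in $X$, so $\alpha|U|\le3|X|$. Counting the endpoints of edges in $A$ gives $n\le2|A|\le3(|U|+|X|)$. Hence $|X|\ge\alpha n/(9+3\alpha)$.

A ball of radius two has at most ten vertices, so we can choose $k\ge|X|/10$ vertices of $X$ at pairwise distance at least three. At each of them pick one edge of $A$ and one of $A'$. The resulting $k$ pairs of frequencies depend on disjoint sets of signs. Under $p^0$ their joint law is the matrix
\[
\Pi=\Pi_1^{\otimes k},\qquad \Pi_1=\frac18\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}.
\]
The entrywise square root of $\Pi_1$ has Frobenius norm one and rank greater than one. Its operator norm is thus a constant $\tau<1$.

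\textbf{Low Schmidt rank implies small overlap.} Let $p'=|\psi|^2$, where the unit vector $\psi$ has Schmidt decomposition $\sum_{i=1}^R\lambda_i\,\phi_i\otimes\phi_i'$ across the cut. By Cauchy--Schwarz,
\[
p'(\omega_A,\omega_{A'})\le R\Big(\sum_i\lambda_i^2|\phi_i(\omega_A)|^2\Big)\Big(\frac1R\sum_i|\phi'_i(\omega_{A'})|^2\Big).
\]
Both brackets are probability distributions. Summing over the edges we did not pick, the marginal $\Pi'$ of $p'$ satisfies $\Pi'(a,a')\le R\,\mu(a)\nu(a')$ for some distributions $\mu,\nu$. Since $\sqrt\mu$ and $\sqrt\nu$ are unit vectors,
\[
1-\TV(p^0,p')\le\sum_{a,a'}\sqrt{\Pi(a,a')\Pi'(a,a')}\le\sqrt R\sum_{a,a'}\sqrt{\mu(a)}\sqrt{\Pi(a,a')}\sqrt{\nu(a')}\le\sqrt R\,\tau^k .
\]
By Eq.~\eqref{eq:wtop}, an MPS weighting of bond dimension $D_0$ has such a $\psi$ with $R\le D_0+1$ across its middle bond. Since $k=\Omega(d)$, we have proved the following.

\begin{theorem}[Exponential gap]\label{t:expander}
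There is a constant $c>0$ and, for infinitely many $d$, a strictly positive read-twice spectrum $p$ on $\tern$ of bond dimension $3$ with the following property. For every MPS weighting of bond dimension $D_0$, in any order, the associated spectrum $p'$ satisfies
\[
\TV(p,p')\ge1-\sqrt{D_0+1}\;2^{-cd}-2^{-d}.
\]
\end{theorem}

\subsection{Read-twice kernels from branching programs}\label{ss:lift}

We now come to the main construction. Let $h:\F_2^n\to\mathbb{R}$ be positive definite with $h(0)=1$. This means that
\[
h(u)=\sum_{\xi\in\F_2^n}q(\xi)(-1)^{\xi\cdot u}
\]
for a probability distribution $q$. We assume no access to $q$. We assume only that $h$ is given by a \emph{branching program} of length $\ell$ and width $W$:
\[
h(u)=H(u_{i_1},\dots,u_{i_\ell}),\qquad H(a)=Q_1(a_1)\cdots Q_\ell(a_\ell)\quad\text{for }a\in\{0,1\}^\ell .
\]
Here the $Q_t(0),Q_t(1)$ are rational matrices of size at most $W\times W$. Each bit of $u$ is read at least once, and possibly many times, so $n\le\ell$. Let $\Lambda\ge1$ be a given rational bound on $|H|$, and fix $\eta\in(0,1]$. Let $m$ be the smallest even integer such that
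\begin{equation}\label{eq:m}
\eta_0:=\Lambda\,4^\ell(\ell+1)\,2^{-m}\le\eta .
\end{equation}
We use $d=\ell m$ data components, divided into blocks $J_1,\dots,J_\ell$ of size $m$. For $u\in\F_2^n$, let $\bar u\in\{0,1\}^d$ be the string which equals $u_{i_t}$ throughout block $J_t$. For $\omega\in\mathbb{Z}^d$, define $\rho(\omega)\in\F_2^n$ by
\begin{equation}\label{eq:rho}
\rho(\omega)_i=\sum_{t:\,i_t=i}\ \sum_{j\in J_t}\omega_j \pmod 2,
\qquad\text{so that}\qquad e^{i\pi\langle\omega,\bar u\rangle}=(-1)^{\rho(\omega)\cdot u}.
\end{equation}

\textbf{The circuit.} Let $C_h$ be the circuit on $d$ qubits which applies $e^{-i(x_j-\theta_j)Y/2}$ to qubit $j$ and measures $O_h=\sum_uh(u)|\bar u\rangle\langle\bar u|$. This observable has norm at most one. It can be measured efficiently, by measuring in the computational basis and running the program. The models of $C_h$ are
\begin{equation}\label{eq:models}
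f_\theta(x)=f_0(x-\theta),\qquad f_0(\delta)=\sum_uh(u)\,\kappa_b(\delta-\pi\bar u),
\end{equation}
and they satisfy $f_0(\pi\bar u)=h(u)$. By Eq.~\eqref{eq:rho}, the Fourier coefficients of $f_0$ are
\[
p_0(\omega)=b(\omega)\sum_uh(u)(-1)^{\rho(\omega)\cdot u}=2^n\,b(\omega)\,q(\rho(\omega)).
\]
Under $b$ each $\omega_j$ is odd with probability $\frac12$, so $\rho(\omega)$ is uniform. It follows that $p_0$ is a spectrum, and that $\rho(\omega)$ has law $q$ when $\omega\sim p_0$.

We would like to use $f_0$ as the kernel, but Eq.~\eqref{eq:models} has $2^n$ terms. We instead build a read-twice spectrum which dominates $p_0$ up to a factor $1+\eta$.

\textbf{Two reads.} Put
\[
\beta_{t,0}(\delta)=\prod_{j\in J_t}\cos(\delta_j/2),\qquad \beta_{t,1}(\delta)=\prod_{j\in J_t}\sin(\delta_j/2),
\]
and define
\begin{equation}\label{eq:F}
F=\prod_{t=1}^\ell\Big(Q_t(0)\beta_{t,0}+Q_t(1)\beta_{t,1}\Big)\ \times\ \prod_{i=1}^n\Big(\prod_{t:\,i_t=i}\beta_{t,0}+\prod_{t:\,i_t=i}\beta_{t,1}\Big).
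\end{equation}
The first factor runs the program, treating each block as an independent bit. It is read-once with bond dimension $2W$, since within a block we need only remember the program state and one bit. The second factor ties together the blocks which stand for the same bit of $u$. It is read-once, in a different order, with bond dimension $2$. All partial frequencies are $\pm\frac12$. So $F$ is read-twice with bond dimension $2W$, and its Fourier coefficients $\widehat F(\omega)$ are supported on $\tern$.

Since $m$ is even, $F$ is a real and even function of $\delta$. Hence $\widehat F$ is real and symmetric. Also $F(0)=h(0)=1$.

\textbf{The cross terms are small.} Expanding Eq.~\eqref{eq:F} gives
\[
F=\sum_{a\in\{0,1\}^\ell}\ \sum_{u\in\F_2^n}H(a)\prod_{t=1}^\ell\beta_{t,a_t}\,\beta_{t,u_{i_t}} .
\]
The terms with $a_t=u_{i_t}$ for all $t$ add up to $f_0$. There are at most $2^{\ell+n}\le4^\ell$ other terms. Each is $H(a)$ times a product over $j\in[d]$ of functions from the following table, which lists their Fourier coefficients.
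\[
\begin{array}{c|ccc}
 & \omega_j=-1&\omega_j=0&\omega_j=1\\ \hline
\cos^2(\delta_j/2) & 1/4&1/2&1/4\\
\sin^2(\delta_j/2) & -1/4&1/2&-1/4\\
\cos(\delta_j/2)\sin(\delta_j/2) & i/4&0&-i/4
\end{array}
\]
The coefficient of any one term at $\omega$ therefore has modulus at most $\Lambda b(\omega)$. If $a_t\ne u_{i_t}$, then every $j\in J_t$ uses the last row, and the coefficient vanishes unless $\omega$ has no zero entry in $J_t$. Let $z(\omega)$ be the number of blocks in which $\omega$ has no zero entry. We obtain
\begin{equation}\label{eq:cross}
|\widehat F(\omega)-p_0(\omega)|\le\Lambda4^\ell\,b(\omega)\,z(\omega)\qquad\text{for all }\omega.
\end{equation}
The point is that the number of cross terms does not depend on $m$, whereas a block has no zero entry with $b$-probability only $2^{-m}$.

\textbf{Restoring positivity.} Some coefficients of $F$ may be negative. However, the bound in Eq.~\eqref{eq:cross} has a simple MPS of its own, so we can add it to $F$. Define
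\[
G(\delta)=\Lambda4^\ell\Big(2^{-m}\kappa_b(\delta)+\sum_{t=1}^\ell\ \prod_{j\in J_t}\frac{\cos\delta_j}{2}\prod_{j\notin J_t}\cos^2\frac{\delta_j}{2}\Big).
\]
Its coefficients are $\widehat G(\omega)=\Lambda4^\ell b(\omega)\big(2^{-m}+z(\omega)\big)$, and $G(0)=\eta_0$. It is read-once, in the order of the first factor of $F$, with bond dimension $3$. The bond records whether the distinguished block $J_t$ has not yet started, is in progress, or is finished. Now set
\[
p=\frac{\widehat F+\widehat G}{1+\eta_0}.
\]
This function is real and symmetric, and it sums to one. By Eq.~\eqref{eq:cross}, $p(\omega)>p_0(\omega)/(1+\eta_0)\ge0$ for every $\omega\in\tern$. So $p$ is a strictly positive spectrum, and it is read-twice with bond dimension $2W+3$. Finally, $f_\theta$ has Fourier coefficients $p_0(\omega)e^{-i\langle\omega,\theta\rangle}$, which gives
\[
\|f_\theta\|_p^2=\sum_\omega\frac{p_0(\omega)^2}{p(\omega)}\le1+\eta_0 .
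\]
We collect these properties.

\begin{theorem}[Kernels from branching programs]\label{t:lift}
Let $h$ be positive definite with $h(0)=1$, and given by a branching program with parameters $\ell,W,\Lambda$. For any $\eta\in(0,1]$ one can construct, in time polynomial in the input length and $\log(1/\eta)$, a strictly positive read-twice spectrum $p$ on $\tern$ with $d=O(\ell^2+\ell\log(\Lambda/\eta))$ and bond dimension $2W+3$, such that:
\begin{enumerate}[label=(\roman*)]
\item $K_p$ can be evaluated exactly in $O(dW^2)$ operations;
\item every model of $C_h$ satisfies $\|f_\theta\|_p^2\le1+\eta$;
\item $\Pr_{\omega\sim p}[\rho(\omega)=\xi]\ge q(\xi)/(1+\eta)$ for every $\xi\in\F_2^n$.
\end{enumerate}
\end{theorem}

\section{Implications for RFF-based dequantization}\label{s:rff}

We can now address the following question:
\begin{center}
\textit{Does either of exact evaluation and RFF achieve something that the other cannot?}
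\end{center}

\subsection{Circuits which the kernel trick dequantizes and RFF does not}

We apply Theorem~\ref{t:lift} to the indicator function of a hidden subspace. As in Simon's problem~\cite{Sim97}, Fourier samples then reveal the subspace. We choose it so that membership is easy to test, while any single nonzero vector of its orthogonal complement solves an $\mathsf{NP}$-hard problem. We need two published results.

\begin{fact}[Valiant and Vazirani~\cite{VV86}]\label{f:vv}
There is a randomized polynomial-time map on CNF formulas which preserves unsatisfiability, and which sends a satisfiable formula to one with exactly one satisfying assignment with inverse polynomial probability.
\end{fact}

\begin{fact}[Healy and Viola~\cite{HV06}]\label{f:hv}
Let $k=2\cdot3^l$, and represent $\F_{2^k}$ as $\F_2[X]/(X^k+X^{k/2}+1)$. Raising a field element to a $t$-bit exponent can be done by Dlogtime-uniform $\mathsf{TC}^0$ circuits of size $\poly(k,t)$, and hence in logarithmic space.
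\end{fact}

Call a CNF formula $\varphi$ an \emph{instance} if it has $k=2\cdot3^l$ variables, length at most $k^2$, and exactly one satisfying assignment $y$. The first two conditions can always be met, at polynomial cost, by adding variables which are forced to be zero. Assignments can be checked efficiently. So by Fact~\ref{f:vv}, a randomized polynomial-time algorithm which finds $y$ on every instance with probability $1/\poly(k)$ would imply $\mathsf{NP}=\mathsf{RP}$. A quantum algorithm would imply $\mathsf{NP}\subseteq\mathsf{BQP}$.

\textbf{The hidden subspace.} Regard $y$ as an element of $\F_{2^k}$, set $n=2k$, and let
\[
V=\{(a,ay):a\in\F_{2^k}\}\subset\F_2^{n},\qquad h=\mathbf{1}_V .
\]
Then $h$ is positive definite, and $q$ is uniform on the $2^k$ elements of $V^\perp$. We can compute $h$ without knowing $y$, because
\[
h(u',u'')=1\quad\Longleftrightarrow\quad u'=u''=0,\ \text{ or }\ u'\neq0\text{ and }u''/u'\text{ satisfies }\varphi .
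\]
This test runs in logarithmic space. Inversion is exponentiation to the power $2^k-2$, which is covered by Fact~\ref{f:hv}. Since $X^{3k/2}=1$, each bit of a product of two field elements is an explicit parity of products of input bits. A CNF formula can be evaluated in logarithmic space, and logarithmic-space functions are closed under composition.

For fixed $\varphi$, we turn this machine into a branching program in the usual way. The states are its polynomially many configurations. The program sweeps repeatedly through the bits of $u$, and advances a configuration whenever the current bit suffices to determine its next step. This takes polynomial time, and gives $\ell,W=\poly(k)$. The program is deterministic, so $H$ takes values in $\{0,1\}$ and $\Lambda=1$. Let $C_\varphi$ and $p_\varphi$ be the circuit and spectrum of Theorem~\ref{t:lift} with $\eta=2^{-k}$. By parts (i) and (ii) of that theorem and Fact~\ref{f:gen}, the kernel $K_{p_\varphi}$ dequantizes $C_\varphi$ for every regression problem.

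\textbf{One dual vector reveals $y$.} Suppose that $0\ne(\xi',\xi'')\in V^\perp$. Then
\begin{equation}\label{eq:dual}
\xi''\cdot(ay)=\xi'\cdot a\qquad\text{for all }a\in\F_{2^k}.
\end{equation}
We have $\xi''\neq0$, since otherwise Eq.~\eqref{eq:dual} would force $\xi'=0$ as well. Letting $a$ run over a basis gives $k$ linear equations for $y$ over $\F_2$. The difference $v$ of two solutions satisfies $\xi''\cdot(av)=0$ for all $a$. If $v\ne0$ then $av$ runs over the whole field, contradicting $\xi''\ne0$. So the solution is unique, and Gaussian elimination finds it.

\textbf{The regression problem.} Define $P_\varphi$ as follows. With probability $\frac12$ draw $u$ uniformly from $V$, and otherwise draw it uniformly from $\F_2^n$. Output $x=\pi\bar u$ and $Y=h(u)$. Since $f_0(\pi\bar u)=h(u)$, the circuit $C_\varphi$ achieves risk zero. The mean label is $\mu=(1+2^{-k})/2$, so the best constant predictor has risk
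\[
\risk_0=\mu-\mu^2=\tfrac14(1-4^{-k})\ge\tfrac{15}{64}.
\]

\textbf{Useful features contain a dual vector.} Take any list $\omega^{(1)},\dots,\omega^{(S)}\in\mathbb{Z}^d$, and let
\[
\Xi=\{0,\rho(\omega^{(1)}),\dots,\rho(\omega^{(S)})\}.
\]
By Eq.~\eqref{eq:rho}, every linear model in the corresponding sines and cosines, with an intercept, satisfies
\[
g(\pi\bar u)=\sum_{\xi\in\Xi}c_\xi(-1)^{\xi\cdot u}
\]
for some real numbers $c_\xi$. Suppose that no two distinct elements of $\Xi$ differ by an element of $V^\perp$. Then these characters are orthonormal both on $V$ and on $\F_2^n$. It follows that $\E g^2=\sum_\xi c_\xi^2$, and that $g$ has mean $c_0$ on $V$. Conditioned on $Y=1$ the vector $u$ is uniform on $V$, so $\E[gY]=\mu c_0$. Therefore
\[
\risk(g)=\mu-2\mu c_0+\sum_\xi c_\xi^2\ \ge\ \mu-\mu^2=\risk_0 .
\]
Consequently, if some linear model in these features has risk below $\risk_0$, then some difference of two elements of $\Xi$ is a nonzero vector of $V^\perp$. We then find $y$ in polynomial time, by solving Eq.~\eqref{eq:dual} for each difference and testing the solutions on $\varphi$.

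\textbf{Approximate sampling.} By Theorem~\ref{t:lift}(iii), the event $\rho(\omega)\in V^\perp\setminus\{0\}$ has probability at least $(1-2^{-k})/(1+2^{-k})\ge1-2^{1-k}$ under $p_\varphi$. One sample from any distribution within total variation distance $1-\varepsilon$ of $p_\varphi$ therefore reveals $y$ with probability at least $\varepsilon-2^{1-k}$.

\textbf{Other kernels.} Let $p'$ be any spectrum on $\tern$ which we can sample, and suppose that some real $g=\sum_\omega c_\omega e^{i\langle\omega,\cdot\rangle}$ has $\|g\|_{p'}\le C$ and $\risk(g)\le\frac15$. We use Maurey's sampling argument~\cite{Pis81}. For $\omega\sim p'$, the random variable $\mathrm{Re}(c_\omega e^{i\langle\omega,x\rangle})/p'(\omega)$ has mean $g(x)$ and second moment at most $C^2$, for every $x$. The average $g_S$ of $S=\lceil100C^2\rceil$ independent copies thus satisfies
\[
\E\,\risk(g_S)\le\risk(g)+C^2/S\le0.21<0.9\,\risk_0 .
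\]
By Markov's inequality, $\risk(g_S)<\risk_0$ with probability at least $\frac1{10}$. In that case the sampled frequencies reveal $y$. The reduction needs only these frequencies, and not the function $g$. It applies in particular to MPS weightings, whose spectra can be sampled site by site~\cite{SRJ23}, with exponentially small rounding error.

Together these steps prove our central result.

\begin{theorem}[Dequantization beyond RFF and MPS weightings]\label{t:main}
From an instance $\varphi$ one can construct, in deterministic polynomial time, a PQC $C_\varphi$ with frequency set $\tern$ and a strictly positive read-twice spectrum $p_\varphi$, such that the following hold.
\begin{enumerate}
\item The kernel $K_{p_\varphi}$ can be evaluated exactly in polynomial time. For \emph{every} regression problem, norm-constrained regression with this kernel on $O(\epsilon^{-2}\log(2/\gamma))$ samples achieves risk at most $\inf_\theta\risk(f_\theta)+\epsilon$ with probability at least $1-\gamma$. On $P_\varphi$ this infimum is zero.
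\item Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial-time algorithm with input $\varphi$ can perform any one of the following tasks on all instances:
\begin{enumerate}
\item output, with probability $1/\poly(k)$, integer frequencies in whose Fourier features some linear model has lower risk on $P_\varphi$ than the best constant;
\item sample from a distribution within total variation distance $1-1/\poly(k)$ of $p_\varphi$;
\item output, with probability $1/\poly(k)$, an MPS weighting or a sampling circuit whose spectrum $p'$ admits a function with $\|g\|_{p'}\le\poly(k)$ and risk at most $\frac15$ on $P_\varphi$.
\end{enumerate}
The same holds for quantum algorithms, unless $\mathsf{NP}\subseteq\mathsf{BQP}$.
\end{enumerate}
\end{theorem}

Part 2(a) covers RFF with any efficient sampler and any regularization, even if the sampler knows the circuit and the tensors of $p_\varphi$. Part 2(c) covers kernel ridge regression with any efficiently constructible kernel from Ref.~\cite{SSG25} and regularization $\lambda\ge1/\poly(k)$, since its output has $\|g\|_{p'}^2\le1/\lambda$.

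\subsection{Kernels with efficient RFF but no kernel trick}

We turn to the question left open in Ref.~\cite{SSG25}.

\textbf{Exact evaluation can be $\#\mathsf{P}$-hard.} Take any graph with $n$ vertices and $d$ edges, and sample $\omega\in\tern$ as follows. With probability $\frac12$, draw $\omega$ from $b$. Otherwise choose a uniformly random set $U$ of vertices. Let $\omega_e$ be an independent uniform sign if both ends of $e$ lie in $U$, and zero if not. This defines a strictly positive spectrum $p$, sampled exactly with $O(n+d)$ fair coins. At $\delta=(\frac\pi2,\dots,\frac\pi2)$, each edge inside $U$ contributes a factor $\cos\frac\pi2=0$. Hence
\[
\kappa_p(\tfrac\pi2,\dots,\tfrac\pi2)=2^{-d-1}+2^{-n-1}\cdot\#\{\text{independent sets}\}.
\]
Evaluating this to within $2^{-n-3}$ counts the independent sets. Equivalently, it counts the solutions of a monotone 2-CNF formula, which is $\#\mathsf{P}$-complete~\cite{Val79}.

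One might still hope that every spectrum with an efficient sampler is at least close to one with a kernel trick. We rule this out by adapting the separation between samplable and computable distributions of Ref.~\cite{BCG92}.

\textbf{Kernel values give the marginals of nonzero entries.} Let $p'$ be a spectrum on $\tern$. Let $J\subseteq[d]$, and let $s\in\{\pm1\}^J$, extended by zeros. The integer $\langle s,\omega\rangle$ lies between $-|J|$ and $|J|$, and equals $|J|$ exactly when $\omega_J=s$. Writing $I=2|J|+1$, Fourier inversion gives
\begin{equation}\label{eq:marg}
\Pr_{\omega\sim p'}[\omega_J=s]=\frac1I\sum_{a=0}^{I-1}e^{-2\pi ia|J|/I}\,\kappa_{p'}\Big(\frac{2\pi a}{I}s\Big).
\end{equation}

\textbf{Inverting a one-way function.} Let $\Gamma:\{\pm1\}^k\to\{\pm1\}^k$ be one-way, and put $d=2k+1$. Let $p^0$ be the law of $\pm(1,\Gamma(v),v)$, where $v$ and the overall sign are uniform. The spectrum $p_k=(1-2^{-k})p^0+2^{-k}b$ is strictly positive and has an exact polynomial-time sampler.

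Suppose that $\kappa_{p'}$ can be evaluated efficiently, and let $\zeta=1-\TV(p^0,p')$. For $c\in\{\pm1\}^k$, let $a_c$ be the $p'$-probability that $\omega$ starts with $(1,c)$, and define
\[
\pi_c=\Pr[\Gamma(v)=c],\qquad s_c=\sum_{v\in\Gamma^{-1}(c)}p'(1,c,v),\qquad m_c=\min\{\pi_c,s_c\}.
\]
By the symmetry of $p^0$ and $p'$, we have $\sum_cm_c\ge\zeta/2$. Call $c$ heavy if $a_c\ge2^{-2k}$. Since $m_c\le a_c$, the other values of $c$ contribute at most $2^{-k}$ to this sum.

Given $c$, extend the prefix $(1,c)$ one entry at a time. Choose $+1$ or $-1$ with the conditional probabilities obtained from Eq.~\eqref{eq:marg}, and abort with the remaining probability. With exact arithmetic, this outputs a preimage of $c$ with probability $s_c/a_c$. By Cauchy--Schwarz and $\sum_ca_c\le1$, it inverts $\Gamma$ with probability at least
\[
\sum_{c\text{ heavy}}\frac{\pi_cs_c}{a_c}\ \ge\ \sum_{c\text{ heavy}}\frac{m_c^2}{a_c}\ \ge\ \Big(\sum_{c\text{ heavy}}m_c\Big)^2\ \ge\ \max\{0,\zeta/2-2^{-k}\}^2 .
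\]
It suffices to compute the marginals to within $2^{-10k}$. This takes polynomial time, as the partial derivatives of $\kappa_{p'}$ are bounded by one and we may round its arguments. For heavy $c$, the exact procedure reaches a prefix of probability below $2^{-5k}$ with probability at most $2^{k+1}2^{-5k}/2^{-2k}=2^{1-2k}$. At all other prefixes, the conditional probabilities have error $O(2^{-5k})$. Rounding therefore costs only $O(2^{-2k})$ in success probability. Since $\Gamma$ is one-way, $\zeta$ must be negligible, meaning smaller than any inverse polynomial for large $k$. As $\TV(p_k,p^0)\le2^{-k}$, we have shown the following.

\begin{theorem}[Sampling does not give a kernel trick]\label{t:converse}
Among the strictly positive spectra on $\tern$ with exact polynomial-time samplers:
\begin{enumerate}
\item there is a family whose kernels are $\#\mathsf{P}$-hard to evaluate;
\item if one-way functions exist, there is a family $(p_k)$ such that $1-\TV(p_k,p_k')$ is negligible for every family of spectra $(p'_k)$ on the same frequency sets whose kernels can be evaluated in polynomial time.
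\end{enumerate}
\end{theorem}

\subsection{Comparing the two approaches}

\textbf{For a fixed kernel, they are incomparable.} This follows from Theorems~\ref{t:main} and~\ref{t:converse}. Three frequencies per component is the minimum for this to happen. For a spectrum supported on $\{\pm1\}^d$, Eq.~\eqref{eq:marg} turns a kernel trick into a sampler, in agreement with Ref.~\cite{ZJV21}.

\textbf{For dequantization, exact evaluation is strictly stronger.} Once its $S$ frequencies are drawn, RFF is an exact kernel method for the empirical distribution of $\pm\omega^{(1)},\dots,\pm\omega^{(S)}$. This spectrum is read-once with bond dimension at most $2S$, and an arbitrarily small admixture of $b$ makes it strictly positive. So efficiently generated read-twice kernels match every use of RFF, while by Theorem~\ref{t:main} the converse fails. The same remark shows that Theorems~\ref{t:expander} and~\ref{t:converse} concern the representation and evaluation of kernels, and are not lower bounds for learning.

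\textbf{Scope of the separation.} The circuits $C_\varphi$ are designed for the proof, and we do not claim that they are practical models. Some complexity assumption is necessary for them, since anyone who knows $y$ can sample from $p_0$. Finally, Theorem~\ref{t:main} concerns frequencies and kernels chosen before the data are seen, as $p_\varphi$ itself is. It does not cover data-dependent feature selection, because a nonzero positive example from $P_\varphi$ reveals $y$.

\section{Relation to Entangled Tensor Kernels}\label{s:etk}

Writing $e^{is(x_j-x'_j)}=e^{isx_j}e^{-isx'_j}$ in Eq.~\eqref{eq:Z} exhibits a read-$r$ kernel as an entangled tensor kernel~\cite{SSJ26}. Its core is a diagonal matrix product operator, and several local feature maps depend on the same data component. The core need not be positive semidefinite on its own. In Theorem~\ref{t:lift}, positivity is obtained only after terms with equal total frequency are combined.

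Ref.~\cite{AM26} proposes grouping all sites which carry the same component, in order to reduce the number of coefficients. Section~\ref{ss:expander} shows that this can raise the bond dimension from $2$ to $2^{\Omega(d)}$, whatever order is used. Indeed, across every balanced cut the spectrum of Eq.~\eqref{eq:graph} has the marginal $\Pi_1^{\otimes k}$, whose rank is $2^k$. A large bond dimension in the grouped representation therefore does not imply that a kernel is hard to evaluate.

\section{Conclusions}\label{s:conc}

Allowing an MPS to read each data component twice preserves exact and efficient kernel evaluation, while giving kernels which lie exponentially far outside the class of MPS weightings. Unless $\mathsf{NP}=\mathsf{RP}$, these kernels dequantize circuits which no efficient RFF procedure does. For the search for quantum advantage, this means that hardness of sampling a circuit's dominant frequencies does not protect it against kernel-based dequantization. Two questions remain open: whether a similar separation holds against learners which select Fourier features from the data, and which practically used architectures have well-aligned read-$r$ spectra of small bond dimension.

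\begin{thebibliography}{99}\small
\bibitem{AB24} S.~Agarwal and M.~Bl\"aser. Probabilistic generating circuits---demystified. arXiv:2404.02912 (2024).
\bibitem{AFS18} M.~Anderson, M.~A.~Forbes, R.~Saptharishi, A.~Shpilka and B.~L.~Volk. Identity testing and lower bounds for read-$k$ oblivious algebraic branching programs. \emph{ACM Trans. Comput. Theory} 10 (2018).
\bibitem{AM26} E.~M.~{\AA}sgrim and S.~Markidis. Quantum kernels are spectral tensor networks. arXiv:2606.20402 (2026).
\bibitem{BM02} P.~L.~Bartlett and S.~Mendelson. Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.} 3, 463 (2002).
\bibitem{BCG92} S.~Ben-David, B.~Chor, O.~Goldreich and M.~Luby. On the theory of average case complexity. \emph{J. Comput. Syst. Sci.} 44, 193 (1992).
\bibitem{BZV24} O.~Broadrick, H.~Zhang and G.~Van den Broeck. Polynomial semantics of tractable probabilistic circuits. \emph{UAI} (2024).
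\bibitem{HV06} A.~Healy and E.~Viola. Constant-depth circuits for arithmetic in finite fields of characteristic two. \emph{STACS}, 672 (2006). ECCC TR05-087.
\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 439 (2006).
\bibitem{KNS16} N.~Kayal, V.~Nair and C.~Saha. Separation between read-once oblivious algebraic branching programs (ROABPs) and multilinear depth three circuits. \emph{STACS} (2016).
\bibitem{LTD22} J.~Landman, S.~Thabet, C.~Dalyac, H.~Mhiri and E.~Kashefi. Classically approximating variational quantum machine learning with random Fourier features. arXiv:2210.13200 (2022).
\bibitem{OLW22} C.~Oh, Y.~Lim, Y.~Wong, B.~Fefferman and L.~Jiang. Quantum-inspired classical algorithm for molecular vibronic spectra. arXiv:2202.01861 (2022).
\bibitem{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique (1980--81).
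\bibitem{RR07} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. \emph{NIPS} (2007).
\bibitem{RJS26} P.~Rodriguez-Grasa, S.~Jerbi, M.~Sanz and R.~Sweke. Towards surrogate based dequantization of quantum reinforcement learning. arXiv:2609.16266 (2026).
\bibitem{SBS25} M.~Sahebi, A.~Barthe, Y.~Suzuki, Z.~Holmes and M.~Grossi. On dequantization of supervised quantum machine learning via random Fourier features. arXiv:2505.15902 (2025).
\bibitem{SSM21} M.~Schuld, R.~Sweke and J.~J.~Meyer. Effect of data encoding on the expressive power of variational quantum-machine-learning models. \emph{Phys. Rev. A} 103, 032430 (2021).
\bibitem{SSJ26} S.~Shin, R.~Sweke and H.~Jeong. Quantum kernels through the lens of entangled tensor kernels. \emph{Phys. Rev. Res.} 8, 023181 (2026).
\bibitem{STJ24} S.~Shin, Y.~S.~Teo and H.~Jeong. Dequantizing quantum machine learning models using tensor networks. \emph{Phys. Rev. Res.} 6, 023218 (2024).
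\bibitem{Sim97} D.~R.~Simon. On the power of quantum computation. \emph{SIAM J. Comput.} 26, 1474 (1997).
\bibitem{SRJ23} R.~Sweke, E.~Recio-Armengol, S.~Jerbi, E.~Gil-Fuster, B.~Fuller, J.~Eisert and J.~J.~Meyer. Potential and limitations of random Fourier features for dequantizing quantum machine learning. arXiv:2309.11647 (2023).
\bibitem{SSG25} R.~Sweke, S.~Shin and E.~Gil-Fuster. Kernel-based dequantization of variational QML without Random Fourier Features. arXiv:2503.23931 (2025).
\bibitem{Val79} L.~G.~Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8, 410 (1979).
\bibitem{VV86} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.} 47, 85 (1986).
\bibitem{ZJV21} H.~Zhang, B.~Juba and G.~Van den Broeck. Probabilistic generating circuits. \emph{ICML} (2021). arXiv:2102.09768.
\end{thebibliography}

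\end{document}
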